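\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}

\title{The noncooperative two-handed tile assembly model\\ is intrinsically universal, but not strongly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model of self-assembly is intrinsically universal if one tile set, suitably initialised, reproduces the shapes and dynamics of all its systems up to a change of scale. Demaine, Patitz, Rogers, Schweller, Summers and Woods proved this for the two-handed tile assembly model at each fixed temperature $\tau\geq 2$, under two notions of simulation, standard and strong. Their theorem leaves out temperature~1, where a single matching glue joins two assemblies. We settle this case, and the two notions give opposite answers.

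Under standard simulation, a tile set with three binding glues simulates every temperature~1 system at temperature~1. Its scale factor is $O(\sqrt{\log |T|})$ for a tile set $T$, which is optimal. Under strong simulation there is no universal tile set: for every $n$ there is a system with $n$ glues whose strong simulators all need $n$ glues, at any scale. This negative result uses the usual condition that the simulator's initial macrotiles fit in a block. We show that one cell of overhang restores strong universality, and that with unrestricted overhang the optimal scale for $g$ glues is $\Theta(\sqrt g)$, exponentially larger than for standard simulation.
\end{abstract}

\section{Introduction}

Molecules that assemble themselves follow local binding rules, and the theory of tile assembly asks what can be programmed with such rules. In Winfree's abstract tile assembly model~\cite{Winfree}, square tiles attach one at a time to a growing seed. In the \emph{two-handed} model~\cite{Aggarwal,Cannon} there is no seed, and any two assemblies may join if they fit together without overlap and their matching glues have total strength at least a threshold $\tau$, the temperature. At temperature~1 one matching glue is enough, and binding is called \emph{noncooperative}.

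Such models can be compared by simulation, in which each tile of one system is represented by an $m\times m$ block of tiles of another. A class of systems is \emph{intrinsically universal} if one tile set simulates the whole class from within it. The seeded model is intrinsically universal~\cite{IUSA}, while its noncooperative restriction in the plane is not~\cite{MW}. The two-handed model as a whole is not intrinsically universal, but for each $\tau\geq2$ its temperature $\tau$ systems are~\cite{2HAMIU}. To our knowledge, the remaining case of two-handed assembly at temperature~1 has been open since that work.

The question has two versions. Suppose that assemblies $a$ and $b$ can join in the simulated system. \emph{Standard} simulation asks that every representative of $a$ can go on to join some partner, giving a representative of the result. \emph{Strong} simulation asks that every representative of $a$ can go on to join every representative of $b$. For $\tau\geq 2$ both versions of universality hold~\cite{2HAMIU}.

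Our first main result is that temperature~1 is intrinsically universal under standard simulation. Hence the two-handed model is intrinsically universal at \emph{every} fixed temperature. Our second main result is that temperature~1 is not intrinsically universal under strong simulation, so it is the only temperature at which the two versions of the question have different answers.

\paragraph{Tools for noncooperative two-handed assembly.}
At temperature~1 a connected collection of pieces can be assembled in any connected order. So whatever is meant to link two macrotiles can be grown from either of them, or from both at once, in which case it may obstruct the link it was meant to make. We exploit this by \emph{saturating} a macrotile, that is, attaching as much as possible without changing what it represents. A strong simulator must still join saturated macrotiles, and this determines much of its structure (Lemmas~\ref{lem:saturated} and~\ref{lem:span}). For the positive result we give each side of a macrotile two places for a link. A partner can then always be chosen that stays clear of the links already attached.

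\paragraph{Previous and future work.}
The closest work is that of Demaine et al.~\cite{2HAMIU}; see also the survey~\cite{Woods}. We use their theorem only for comparison. Hendricks, Patitz and Rogers~\cite{HPR} were the first to separate standard from strong simulation, using simulators that run at a higher temperature than the simulated system. Our separation has both systems at the same temperature.

Encoding glues by interlocking teeth is an established technique~\cite{Staged,Geo,2HAMIU}, and pre-built macrotiles with auxiliary gadgets are used in~\cite{2HAMIU}. Doty et al.~\cite{IUSA} note that the construction of~\cite{Staged} already gives a restricted kind of universality at temperature~1. The method of regrowing part of a valid noncooperative assembly so that it blocks or breaks a simulation was developed for the seeded model in~\cite{Coop,MW}. The proof of Lemma~\ref{lem:fool} is a fooling set argument, as in communication complexity.

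As is usual, we assume an unlimited supply of each initial assembly, and we do not treat finite counts. We also leave open whether Theorem~\ref{thm:strong} survives if one step of the simulator may stand for several steps of the simulated system.

\subsection{Results}

Section~\ref{sec:defs} has the formal definitions. All systems, including simulators, are two-handed and at temperature~1.

\begin{theorem}\label{thm:iu}
There is a tile set $U$, with three glues of positive strength, that simulates every system $\calT=(T,S,1)$ at scale $O(\sqrt{\log |T|})$. Thus the noncooperative two-handed model is intrinsically universal. For any fixed tile set, scale $\Omega(\sqrt{\log|T|})$ is necessary whenever $S$ contains all single tiles of $T$.
\end{theorem}

\begin{theorem}\label{thm:strong}
For each $n\geq 1$ there is a system $\calT_n$, with $n$ tile types and $n$ glues, such that every system that strongly simulates $\calT_n$ has at least $n$ glues. Thus no tile set strongly simulates all noncooperative two-handed systems at temperature~1.
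\end{theorem}

The definition of intrinsic universality in~\cite{2HAMIU,HPR} includes a \emph{size condition}: the macrotiles supplied to the simulator may be no larger than one block. Theorem~\ref{thm:iu} respects this condition and Theorem~\ref{thm:strong} uses it. Our last result says exactly what happens without it. Strong universality returns, but an exponential gap between the two notions of simulation remains.

\begin{theorem}\label{thm:overhang}
Drop the size condition.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item One tile set strongly simulates every system with $g$ glues at scale $m=O(g)$, using macrotiles that fit in an $(m+1)\times(m+1)$ square.
\item With larger macrotiles, scale $O(\sqrt g)$ suffices.
\item For any fixed tile set, scale $\Omega(\sqrt g)$ is necessary in the worst case.
\end{enumerate}
\end{theorem}

Section~\ref{sec:intuition} outlines the proofs, which are given in Sections~\ref{sec:iu}, \ref{sec:strong} and~\ref{sec:overhang}.

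\section{Definitions and preliminaries}\label{sec:defs}

\subsection{The two-handed tile assembly model}

A \emph{glue} is a label with a nonnegative integer strength. We fix a \emph{null} glue of strength~0. A \emph{tile type} is a unit square with a glue on each of its four sides. Tiles may be translated but not rotated. An \emph{assembly} over a finite tile set $T$ is a partial function from $\Z^2$ to $T$, and we write $\alpha\sqsubseteq\beta$ if $\beta$ extends $\alpha$. Two adjacent tiles \emph{bind} if their abutting glues are equal and have positive strength. Two disjoint assemblies bind if a tile of one binds to a tile of the other. At temperature~1, an assembly is \emph{stable} if it is nonempty and its graph of bonds is connected.

A \emph{supertile} is a stable assembly up to translation. We use the same letter for an assembly and its supertile. If two supertiles have disjoint translates that bind, the union of these translates is a \emph{combination} of the two.

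A \emph{system} is a triple $\calT=(T,S,1)$, where $S$ is a finite set of finite supertiles over $T$, called the \emph{inputs}. Unless we say otherwise, the inputs are the single tiles. The \emph{producible} supertiles are generated from the inputs by taking combinations, and by taking limits of sequences in which each term is a combination of the previous term with a producible supertile. We write $\alpha\to^1\gamma$ if $\gamma$ is a combination of $\alpha$ with a producible supertile, and $\alpha\to\gamma$ if $\gamma$ is reached from $\alpha$ by zero or more such steps, or as their limit. A producible supertile is \emph{terminal} if it combines with no producible supertile.

\begin{observation}\label{obs:union}
A stable assembly is producible if and only if it is a disjoint union of translates of inputs.
\end{observation}

\begin{proof}
Combinations and limits preserve the property of being such a union. Conversely, the inputs of a stable union form a finite or countable connected graph, in which two inputs are adjacent when they bind. List them so that each, after the first, is adjacent to an earlier one, and attach them in this order.
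\end{proof}

\subsection{Simulation and intrinsic universality}

We follow~\cite{2HAMIU,HPR}. Let $\calT=(T,S,1)$ and $\calU=(U,S',1)$, and let $m\geq1$ be the \emph{scale}. The \emph{block} at $p\in\Z^2$ is the set $mp+\{0,\dots,m-1\}^2$. A \emph{representation function} $R$ is a partial function from the possible contents of a block to $T$. As in~\cite{Coop}, it must be \emph{valid}: if $R$ is defined on some contents, it takes the same value on every extension of them. Applying $R$ to every block of an assembly $\alpha$ over $U$ gives an assembly $R^*(\alpha)$ over $T$, the \emph{image} of $\alpha$. A block on which $R$ is defined is \emph{resolved}.

We make two conventions explicit. First, a supertile has no position, so the grid of blocks must travel with it. We call an assembly \emph{aligned} if its image is nonempty, and require that any two aligned translates of a producible supertile differ by a vector of $m\Z^2$. Their images are then translates of one another, and the supertile \emph{represents} this image. Second, a producible supertile with no aligned translate is a \emph{gadget} and represents nothing.

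\begin{definition}\label{def:sim}
Consider the following conditions.
\begin{enumerate}[label=(S\arabic*),nosep]
\item \emph{Clean mapping.} In an aligned producible assembly of $\calU$, every nonempty block is resolved or shares a side with a resolved block. Every gadget fits in an $m\times m$ square.
\item \emph{Equivalent productions.} The producible supertiles of $\calU$ other than gadgets represent exactly the producible supertiles of $\calT$. The terminal supertiles of $\calU$ represent exactly the terminal supertiles of $\calT$.
\item \emph{$\calT$ follows $\calU$.} If a producible $\alpha$ represents $a$ and $\alpha\to^1\gamma$, then $\gamma$ represents either $a$ or some $c$ with $a\to^1c$.
\item \emph{Weak modelling.} If $a\to^1c$ in $\calT$ and a producible $\alpha$ represents $a$, then $\alpha\to\alpha'\to^1\gamma$ for some $\alpha'$ representing $a$ and $\gamma$ representing $c$.
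\item \emph{Strong modelling.} If $c$ is a combination of $a$ and $b$, and producible supertiles $\alpha$ and $\beta$ represent $a$ and $b$, then there are $\alpha\to\alpha'$ and $\beta\to\beta'$, still representing $a$ and $b$, such that some combination of $\alpha'$ and $\beta'$ represents $c$.
\item \emph{Size condition.} Every input of $\calU$ fits in an $m\times m$ square, except that an input representing a larger input of $\calT$ may occupy the blocks that it resolves.
\end{enumerate}
We say that $\calU$ \emph{simulates} $\calT$ if (S1)--(S4) and (S6) hold, and \emph{strongly simulates} $\calT$ if (S5) holds as well. A tile set $U$ is \emph{intrinsically universal} for a class of systems if, from each $\calT$ in the class, one can compute $m$, $R$ and $S'$ such that $(U,S',1)$ simulates $\calT$.
\end{definition}

\begin{observation}\label{obs:aligned}
Let $\beta\sqsubseteq\gamma$ be producible assemblies of a simulator, with $\beta$ not a gadget. Then $\beta$ is aligned if and only if $\gamma$ is, and in that case $R^*(\beta)\sqsubseteq R^*(\gamma)$.
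\end{observation}

\begin{proof}
If $\beta$ is aligned, validity gives both conclusions. If $\gamma$ is aligned, choose $w$ with $\beta+w$ aligned. Then $\gamma+w$ is aligned, so $w\in m\Z^2$ and $\beta$ is aligned.
\end{proof}

\subsection{Saturated representatives}

Suppose that (S1)--(S5) hold and that the single tile $t$ is producible in $\calT$. Consider the producible assemblies of $\calU$ whose image is $t$ at the origin and nothing else. By (S2) there is one, and by (S1) each lies in five blocks. We call one with the largest number of tiles a \emph{saturated representative} of $t$.

\begin{lemma}[Joining a saturated representative]\label{lem:saturated}
Let $\alpha$ be a saturated representative of $t$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item A producible assembly that strictly extends $\alpha$ has at least two tiles in its image.
\item Let $\Gamma$ be an aligned producible assembly with finite image $a$, and let $c$ be a combination of $a$ and $t$. There are a producible $\Gamma'\sqsupseteq\Gamma$ with image $a$ and a point $q\in\Z^2$ such that $\alpha+mq$ is disjoint from $\Gamma'$ and binds to it. The image of their union is a translate of $c$ that extends $a$ and has $t$ at $q$. If $\Gamma$ is itself a saturated representative, then $\Gamma'=\Gamma$.
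\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from validity and the maximality of $\alpha$. For (b), apply (S5) to $\Gamma$ and $\alpha$. By (a), $\alpha$ cannot grow and still represent $t$. Place the supertile grown from $\Gamma$ so that it extends $\Gamma$, and call it $\Gamma'$. Its image extends $a$ and has the same number of tiles, so it equals $a$. A translate of $\alpha$ combines with $\Gamma'$ to represent $c$. By Observation~\ref{obs:aligned} the union is aligned, and hence so is this translate, which therefore has the form $\alpha+mq$. The last sentence follows from (a) applied to $\Gamma$.
\end{proof}

\section{Two families of tile assembly systems}\label{sec:families}

The lower bounds use the following systems. Their inputs are their single tiles, named glues have strength~1, and unmentioned sides are null.

\begin{definition}\label{def:Tn}
The system $\calT_n$ has tile types $t_1,\dots,t_n$, where $t_i$ has glue $i$ on all four sides.
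\end{definition}

Its finite producible supertiles are the polyominoes made of a single tile type. In particular, no producible supertile contains two different tile types.

\begin{definition}\label{def:Vn}
The system $\calV_n$ has the following tile types, for $1\leq i\leq n$:
\begin{itemize}[nosep]
\item $a_i$, with east glue $i$ and north glue $x$;
\item $b_i$, with west glue $i$ and north glue $y$;
\item $r$, with south glue $x$ and east glue $z$, and $r'$, with south glue $y$ and west glue $z$.
\end{itemize}
\end{definition}

The tiles $a_i$ and $b_j$ bind only if $i=j$. However, the roof $rr'$ can hold any $a_i$ next to any $b_j$, in a $2\times2$ square.

\section{Intuition behind the proofs}\label{sec:intuition}

Two macrotiles that lie inside their own blocks can touch only along a straight line, and they can slide along that line. At temperature~1 any equal glues on these two sides will make them bind. So direct contact can distinguish only as many simulated glues as the simulator has glues of its own.

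The universal tile set therefore joins macrotiles through small \emph{connectors}, which reach into both blocks and are recognised by their shape. A connector may attach to one macrotile alone and stick out. A later neighbour with a different glue must then leave room for it, while keeping a socket for a connector of its own kind. We give each side two bays, one holding the socket and the other empty, and supply each macrotile with all sixteen choices. Standard simulation lets us choose the neighbour after seeing what sticks out.

Strong simulation gives no such choice, and both partners may arrive saturated. We show that a simulator of $\calT_n$ then has a single input that carries both the west bond and the east bond of a macrotile. Otherwise the macrotile can be split into two halves that each represent the same tile, and rejoining them makes an illegal step. This input is a full block wide, which brings us back to direct contact and sliding.

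\section{A universal tile set}\label{sec:iu}

Let $U$ consist of all tile types whose glues are null or one of three glues $\bullet$, $\mathsf p$, $\mathsf q$ of strength~1. Fix $\calT=(T,S,1)$, and let $G$ be its set of glues, including those of strength~0.

\subsection{Keys, bodies and connectors}

Choose the least $s\geq5$ with $s\equiv1\pmod 4$ such that $L=(s-1)^2/2$ satisfies $\binom{L}{L/2}\geq 2|G|$, and put $m=4s+3$. Since $\binom{L}{L/2}\geq2^{L/2}$ and $|G|\leq4|T|$, we have $m=O(\sqrt{\log|T|})$.

Each side of a block has two $s\times s$ \emph{bays}, in \emph{slots} $\sigma\in\{0,1\}$. A bay has coordinates $(u,v)$ with $0\leq u,v<s$, where $u$ is the depth into the block. With $h_0=s+1$ and $h_1=2s+2$, the cell $(u,v)$ of the bay in slot $\sigma$ is
\[
(u,\,h_\sigma+v),\qquad (m-1-u,\,h_\sigma+v),\qquad (h_\sigma+v,\,u),\qquad (h_\sigma+v,\,m-1-u)
\]
on the west, east, south and north sides respectively. The eight bays are disjoint. The rest of the block is connected and contains the four corners. In adjacent blocks, bays in the same slot face each other as mirror images.

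The $L$ cells with $u\geq1$ and $v$ odd are the \emph{bit cells}. To the pairs $(c,\sigma)\in G\times\{0,1\}$ assign distinct sets $W(c,\sigma)$, each of $L/2$ bit cells. Define the \emph{key}
\[
K(c,\sigma)=\{(u,v): u=0\}\ \cup\ \{(u,v): v\equiv0 \!\!\pmod 4\}\ \cup\ W(c,\sigma),
\]
and let its \emph{lock} be the rest of the bay (Figure~\ref{fig:key}). Each bit cell is adjacent both to a row with $v\equiv0$ and to a row with $v\equiv2\pmod4$. Hence the key is connected, and every cell of the lock is connected through the lock to the back wall $u=s$ of the bay. The keys are distinct and have equal size, so
\begin{equation}\label{eq:antichain}
K(c',\sigma')\subseteq K(c,\sigma)\quad\text{only if}\quad (c',\sigma')=(c,\sigma).
\end{equation}
The \emph{contact} of a bay is the edge between $(s-1,0)$, which belongs to every key, and $(s,0)$, which belongs to the back wall. Its glue is $\mathsf p$ for east and north bays and $\mathsf q$ for west and south bays.

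\begin{figure}[t]
\[
\newcommand{\K}{\blacksquare}
\begin{array}{r@{\qquad}cccccc|cccccc}
v=4 & A&\K&\K&\K&\K&\K & \K&\K&\K&\K&\K&B\\
3   & A&\K&A&A&\K&\K   & \K&\K&B&B&\K&B\\
2   & A&A&A&A&A&\K     & \K&B&B&B&B&B\\
1   & A&A&\K&\K&A&\K   & \K&B&\K&\K&B&B\\
0   & A&\K&\K&\K&\K&\K & \K&\K&\K&\K&\K&B\\[3pt]
u=  & 5&4&3&2&1&0 & 0&1&2&3&4&5
\end{array}
\]
\caption{A connector (black squares) between two bodies $A$ and $B$, for $s=5$. The vertical line is the boundary between the two blocks. The contacts are at the two ends of the connector's bottom row.}\label{fig:key}
\end{figure}

There are two kinds of \emph{parts}.
\begin{itemize}
\item A \emph{body} is specified by a tile type $t\in T$ and a choice of \emph{active} slot on each side. It consists of a block without its eight bays, together with four locks. If a side of $t$ has glue $c$ and active slot $\sigma$, the lock of $K(c,\sigma)$ is put in that bay. The other bay on that side stays empty.
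\item A \emph{connector} is specified by a glue $c$ of positive strength, a slot $\sigma$, and a direction, horizontal or vertical. It consists of two copies of $K(c,\sigma)$, placed as in two facing bays.
\end{itemize}
In a part, a side of a tile has glue $\bullet$ if the adjacent cell is in the same part. A body has the contact glue at the contact of each active bay, and a connector has it at both of its contacts. All other sides are null.

Parts are stable and expose no $\bullet$. So a part is a connected component of the $\bullet$-bonds in any assembly that contains it, and two parts in one assembly are equal or disjoint. Let $R$ map the contents of a block to $t$ if they include a body for $t$. Any two bodies in the same block share its corners, and a body determines its tile type through its locks. Thus $R$ is well defined and valid.

\begin{lemma}[Parts bind only as intended]\label{lem:bind}
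If two disjoint parts bind, then one is a body and the other is a connector. The connector has one key in an active bay of the body, it has the glue and slot of that bay, and its other key lies in the facing bay of the adjacent block. Conversely, a connector in this position is disjoint from the body and binds to it.
\end{lemma}

\begin{proof}
A body exposes $\mathsf p$ to the east and $\mathsf q$ to the west. A horizontal connector exposes $\mathsf q$ to the east and $\mathsf p$ to the west. The same holds for north and south with vertical connectors. So a bond joins a body to a connector, and it fixes their relative position, with one key of the connector in an active bay. The key misses the lock, so \eqref{eq:antichain} shows that the glues and slots agree. The rest is immediate from the construction.
\end{proof}

\subsection{The simulator}

For each input $a\in S$, fix a spanning tree $F_a$ of its graph of bonds. Choose active slots for all sides of all tiles of $a$, so that the two sides meeting along each edge of $F_a$ get the same slot. Replace each tile by its body, and put a connector across each edge of $F_a$. Let $S'$ contain the resulting supertiles, for all $a$ and all such choices, together with every connector that can combine with one of them. Put $\calU=(U,S',1)$. These data are computable, and (S6) holds.

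\begin{lemma}[Structure of producible supertiles]\label{lem:structure}
A producible supertile of $\calU$ is either a single connector, which is a gadget, or represents a producible supertile of $\calT$. In the second case it has an aligned position, unique modulo $m\Z^2$. In that position its bodies occupy exactly the resolved blocks, and each connector binds to one of its bodies.
\end{lemma}

\begin{proof}
Connectors do not bind to each other, so a supertile with no body is a single connector. It fits in an $m\times m$ square and resolves no block.

Otherwise, every connector binds to a body. By Lemma~\ref{lem:bind}, two bodies bound to one connector lie in adjacent blocks of a common grid, and their tiles bind in $\calT$. By connectivity, all bodies lie in blocks of one grid, and their tiles form a stable assembly. A block is resolved only if it contains a body, and a body has the full width and height of a block. This determines the alignment and the image. The image is a disjoint union of translates of inputs of $\calT$, so it is producible by Observation~\ref{obs:union}.
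\end{proof}

\begin{lemma}[Choosing a representative]\label{lem:choose}
Let $b$ be a producible assembly of $\calT$. Prescribe an active slot for every side of a tile of $b$ that faces a cell outside $b$. Then there is a producible assembly with image $b$ that has these active slots and lies inside the blocks of $b$.
\end{lemma}

\begin{proof}
Write $b$ as a disjoint union of translates of inputs, and extend their trees $F_a$ to a spanning tree $F$ of the graph of bonds of $b$. Use the prescribed slots, and slot~0 on all remaining sides. Replace each tile by its body and put a connector across each edge of $F$. By Lemma~\ref{lem:bind} the result is stable. It is a disjoint union of translates of members of $S'$, because each connector outside the trees $F_a$ binds to one of the other members. Apply Observation~\ref{obs:union}.
\end{proof}

\begin{lemma}[Every step can be simulated]\label{lem:step}
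If $a\to^1c$ in $\calT$ and a producible $\alpha$ represents $a$, then $\alpha\to^1\gamma$ for some $\gamma$ representing $c$.
\end{lemma}

\begin{proof}
Take $\alpha$ aligned with image $a$. Write $c=a\cup b$, where $b$ is producible and disjoint from $a$, and fix one bond $e$ between $a$ and $b$. Consider a side of a tile of $b$ that faces a tile of $a$. At $e$, give it the same slot as the facing active bay of $\alpha$. Everywhere else, give it the other slot. Choose the remaining outer slots arbitrarily, and let $\beta$ be the assembly given by Lemma~\ref{lem:choose}.

The assembly $\alpha$ enters the blocks of $b$ only through connectors. Each of these comes from an active bay of $\alpha$. So it enters an empty bay of $\beta$, unless it crosses $e$, where it enters the matching lock. Hence $\alpha$ and $\beta$ are disjoint.

If $\alpha$ has a connector across $e$, then $\alpha$ binds to $\beta$. If it has none, the two active bays at $e$ contain only their locks. In that case we first attach the connector to $\beta$, which is possible because it combines with the input of $\beta$ at $e$ and so belongs to $S'$. In both cases $\alpha$ combines with a producible supertile, and the image of the union is $c$.
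\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iu}]
Lemmas~\ref{lem:bind} and~\ref{lem:structure} give the alignment convention and (S1). Lemmas~\ref{lem:structure} and~\ref{lem:choose} give the first half of (S2), and Lemma~\ref{lem:step} gives (S4).

For (S3), let $\alpha$ represent $a$ and combine with a producible $\beta$. If $\beta$ is a connector, the image is unchanged. Otherwise $\beta$ represents some $b$. In an aligned position of the union, the two images are disjoint, since two bodies cannot share a block. The union of the images is stable by Lemma~\ref{lem:structure}, so it is a combination of $a$ and $b$.

It remains to compare terminal supertiles. No connector in $S'$ is terminal, by the choice of $S'$. Any other terminal supertile of $\calU$ represents a terminal supertile of $\calT$, by Lemma~\ref{lem:step}. Conversely, let $a$ be terminal in $\calT$, and take a representative of $a$. List the countably many positions at which a connector of $S'$ would bind to one of its bodies, and attach a connector at each in turn if there is room. The result is producible, represents $a$, and accepts no further connector. If it combined with any other producible supertile, the preceding paragraph would show that $a$ is not terminal. So it is terminal, and $\calU$ simulates $\calT$.

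Finally, a block over any fixed tile set $U$ has $(|U|+1)^{m^2}$ possible contents. If all single tiles of $T$ are producible, then $R$ is onto $T$. Hence $m=\Omega(\sqrt{\log|T|})$.
\end{proof}

\section{Impossibility of strong simulation with fewer glues}\label{sec:strong}

Suppose that $\calU$ strongly simulates the system $\calT_n$ of Definition~\ref{def:Tn} at scale $m$. Fix $i$ and a saturated representative $\alpha$ of $t_i$. We identify a polyomino $P\subseteq\Z^2$ with the assembly that has $t_i$ on each of its cells, and put
\[
\alpha[P]=\bigcup_{p\in P}(\alpha+mp).
\]
We need two dominoes, a row and a T-shape:
\[
H=\{(0,0),(1,0)\},\quad V=\{(0,0),(0,1)\},\quad I=H\cup\{(-1,0)\},\quad J=I\cup\{(0,1)\}.
\]

\begin{lemma}[Saturated copies fit together]\label{lem:copies}
For each $P\in\{H,V,I,J\}$, the translates $\alpha+mp$ with $p\in P$ are pairwise disjoint, and $\alpha[P]$ is producible with image $P$.
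\end{lemma}

\begin{proof}
We obtain $H$ and $V$ from a single cell, then $I$ from $H$, and then $J$ from $I$. In each case the statement is known for the smaller polyomino $P'$, and $P$ is a combination of $P'$ and $t_i$.

Apply Lemma~\ref{lem:saturated}(b) with $\Gamma=\alpha[P']$. The copy $\alpha+mq$ is disjoint from $\alpha[P']$, so $q\notin P'$. The image of $\Gamma'\cup(\alpha+mq)$ contains $P'\cup\{q\}$ and has $|P|$ tiles. So it equals $P'\cup\{q\}$, and this set is a translate of $P$. By validity, the smaller assembly $\alpha[P'\cup\{q\}]$ has the same image.

For the dominoes, $\Gamma'=\alpha$, so the two copies bind to each other. Thus copies in horizontally or vertically adjacent blocks bind, and $\alpha[I]$ and $\alpha[J]$ are stable too. They are producible by Observation~\ref{obs:union}.
\end{proof}

\begin{lemma}[One input spans the block]\label{lem:span}
There is a translate $z\sqsubseteq\alpha$ of an input of $\calU$ that is disjoint from $z+(m,0)$ and binds to it.
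\end{lemma}

\begin{proof}
Fix a decomposition of $\alpha$ into translates of inputs, which we call its \emph{pieces}. Let
\[
E=\alpha+(m,0),\qquad W=\alpha-(m,0),\qquad N=\alpha+(0,m).
\]
By Lemma~\ref{lem:copies}, $\alpha$ binds to $E$. So there are pieces $x$ and $y$ of $\alpha$ such that $x$ binds to $y+(m,0)$. Translating, $y$ binds to $x-(m,0)$, which lies in $W$. It suffices to show that $x=y$.

The assembly $x\cup E$ is producible and strictly extends $E$. By Lemma~\ref{lem:saturated}(a), its image has at least two tiles. It is contained in $\alpha\cup E$, whose image is $H$. Therefore
\begin{equation}\label{eq:domino}
\text{every assembly between $x\cup E$ and $\alpha\cup E$ has image $H$.}
\end{equation}
In the same way, every assembly between $W\cup y$ and $W\cup\alpha$ has image $H-(1,0)$.

Suppose that $x\neq y$. Take a spanning tree of the graph on the pieces of $\alpha$ in which two pieces are adjacent when they bind. Delete an edge on the path from $x$ to $y$. This splits $\alpha$ into stable assemblies $A_x\sqsupseteq x$ and $A_y\sqsupseteq y$ that bind to each other. By Lemma~\ref{lem:copies}, $N$ binds to at least one of them. Put
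\[
(\beta,\gamma)=
\begin{cases}
(A_x\cup E,\ \ A_y\cup W\cup N) & \text{if $N$ binds to $A_y$,}\\
(A_y\cup W,\ \ A_x\cup E\cup N) & \text{otherwise.}
\end{cases}
\]
Both $\beta$ and $\gamma$ are producible by Observation~\ref{obs:union}. They are disjoint, they bind, and their union is $\alpha[J]$. Hence $\beta\to^1\alpha[J]$.

By \eqref{eq:domino} and its counterpart for $W$, the assembly $\beta$ represents a horizontal domino. So (S3) says that $J$ is a combination of a horizontal domino with one supertile. But removing either horizontal domino from $J$ leaves two cells that are not adjacent. This contradiction shows that $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For each $i$, let $z_i$ be given by Lemma~\ref{lem:span}. The inputs of $\calT_n$ are single tiles, so by (S6) the assembly $z_i$ lies within $m$ consecutive columns. Then $z_i+(m,0)$ lies within the next $m$ columns, and the two can bind only across the vertical line between these ranges. Hence $z_i$ has width exactly $m$. Moreover, some glue $c_i$ of positive strength faces east from its last column and faces west from its first column.

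Let $Z_i=z_i\cup(z_i+(m,0))$. It is producible, and it too exposes $c_i$ to the east from its last column and to the west from its first. Its width is $2m$, so by (S1) it is not a gadget. It is contained in a representative of a domino of $t_i$, so by Observation~\ref{obs:aligned} its image contains $t_i$.

Suppose that $c_i=c_j$ with $i\neq j$. Place $Z_i$ immediately west of a vertical line and $Z_j$ immediately east of it, and slide them until the two glues meet. They are disjoint and bind, so their union is producible. By Observation~\ref{obs:aligned}, its image contains both $t_i$ and $t_j$. No producible supertile of $\calT_n$ does, which contradicts (S2). Thus $c_1,\dots,c_n$ are distinct.
\end{proof}

\section{Strong simulation without the size condition}\label{sec:overhang}

In this section we require only (S1)--(S5).

\subsection{Macrotiles that overhang}

\begin{definition}\label{def:frame}
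A \emph{frame} for $g$ glues at scale $m$ is a finite connected set $B\subseteq\Z^2$ with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item The translates of $B$ by $m\Z^2$ are pairwise disjoint. The set $B$ lies in the block at the origin and the four blocks that share a side with it.
\item There are directed grid edges $e_i=e_1+\delta_i$, for $1\leq i\leq g$, each leading from a cell of $B$ to a cell of $B+(m,0)$. Whenever $i\neq j$, the set $B$ meets $B+(m,0)+\delta_i-\delta_j$.
\item There are edges $f_1,\dots,f_g$ with the same properties for $(0,m)$ in place of $(m,0)$.
\item At least $1+4\lceil\log_2g\rceil$ grid edges have both ends in $B$ and in the block at the origin.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frame}
There is a tile set $U'$ such that, given a frame for $g$ glues at scale $m$, every system with $g$ glues is strongly simulated over $U'$ at scale $m$, by macrotiles that have the shape of the frame.
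\end{lemma}

\begin{proof}
Let $U'$ consist of all tile types over the null glue and five glues $\mathsf 0,\mathsf 1,\star,\mathsf h,\mathsf v$ of strength~1. Number the simulated glues $1,\dots,g$. The macrotile of a tile type $t$ has shape $B$, and its glues are as follows.
\begin{itemize}[nosep]
\item One of the edges in (iv) has the glue $\star$. Another $4\lceil\log_2 g\rceil$ of them spell out the four glues of $t$, using $\mathsf 0$ and $\mathsf 1$. All other edges inside $B$ have $\mathsf 0$.
\item If the east glue of $t$ is $i$ and has positive strength, the macrotile exposes $\mathsf h$ at $e_i$. If its west glue is $j$ and has positive strength, it exposes $\mathsf h$ at $e_j-(m,0)$.
\item The north and south glues are treated likewise, using $\mathsf v$ and the edges $f_i$. All other sides are null.
\end{itemize}
Let $R$ map a block to $t$ if the tiles at the ends of the marked edges are present and are those of the macrotile of $t$. This function is valid. Each macrotile has exactly one $\star$ edge, so in a union of macrotiles the resolved blocks are precisely those that hold a macrotile in its standard position. The inputs are obtained from the simulated inputs by replacing each tile with its macrotile.

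An $\mathsf h$-bond between two macrotiles joins the edge $e_i$ of one to the edge $e_j-(m,0)$ of the other. Their offset is then $(m,0)+\delta_i-\delta_j$, so by (ii) they are disjoint only if $i=j$. The same holds for $\mathsf v$-bonds. Together with (i), this shows that two macrotiles are disjoint and bind exactly when they occupy adjacent blocks of a common grid and their tiles bind.

Replacing tiles by macrotiles is therefore a bijection between the producible supertiles of the two systems, and it preserves combinations in both directions. This gives the alignment convention and (S2)--(S5). There are no gadgets, and (i) gives (S1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overhang}\textup{(a)} and \textup{(b)}]
Let $Q$ be the block at the origin. For a set $D\subseteq Q$ disjoint from its reflection $D^{\top}$ in the main diagonal, put
\[
B=\bigl(Q\setminus(D\cup D^{\top})\bigr)\ \cup\ \bigl(D+(m,0)\bigr)\ \cup\ \bigl(D^{\top}+(0,m)\bigr).
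\]
This set satisfies (i), and by symmetry (iii) follows from (ii). For both choices of $D$ below, $B$ is connected and satisfies (iv).

For (a), take $m=4g$ and $D=\{(0,g)\}$. Then $B$ fits in an $(m+1)\times(m+1)$ square. Let $e_i$ lead from $(m-1,g+i)$ to $(m,g+i)$. If $i\neq j$, then $(0,g+j-i)\in B$. So the cell $(m,g)$ of $B$ also lies in $B+(m,i-j)$, which proves (ii).

For (b), take $s=\lceil\sqrt g\,\rceil$ and $m=16s$. Let $D$ be the union of
\begin{itemize}[nosep]
\item the \emph{teeth} $\{(x,6s+2k):0\leq x,k<s\}$,
\item the \emph{neck} $\{(x,12s):0\leq x<3s\}$, and
\item the \emph{head} $\{3s,3s+1\}\times\{12s,12s+1\}$.
\end{itemize}
The teeth of $D+(m,0)$ have $s^2\geq g$ cells. Let the edges $e_i$ lead north from $g$ of these cells. A difference $\delta=\delta_i-\delta_j$ with $i\neq j$ is nonzero, and its coordinates have absolute values less than $s$ and $2s$ respectively. The head translated by $-\delta$ therefore lies in $Q$ and misses both the teeth and $D^\top$. The neck has width one, so the head is the only $2\times2$ square in the union of head and neck. Hence the translated head meets $Q\setminus(D\cup D^\top)$. Equivalently, the head of $D+(m,0)$ meets $B+(m,0)+\delta$, which proves (ii).

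Both statements now follow from Lemma~\ref{lem:frame}.
\end{proof}

\subsection{A lower bound on the scale}

The system $\calV_n$ of Definition~\ref{def:Vn} has $n+4$ glues, counting the null glue. So the following lemma proves Theorem~\ref{thm:overhang}(c).

\begin{lemma}\label{lem:fool}
If a system with $k$ glues satisfies \textup{(S1)--(S5)} for $\calV_n$ at scale $m$, then $n\leq20km^2$.
\end{lemma}

\begin{proof}
Let $\alpha_i$ be a saturated representative of $a_i$. Let $\beta_j$ be a saturated representative of $b_j$, translated by $(m,0)$.

\emph{The assemblies $\alpha_i$ and $\beta_j$ are disjoint for all $i,j$.} Apply Lemma~\ref{lem:saturated}(b) to a representative of the roof $rr'$ and the tile $a_i$. After a translation, this gives a producible $\Gamma\sqsupseteq\alpha_i$ whose image has $a_i$, $r$ and $r'$ at $(0,0)$, $(0,1)$ and $(1,1)$. Apply the lemma again to $\Gamma$ and $b_j$, taking for $c$ the $2\times2$ square. The four tile types of the square are distinct, so $q=(1,0)$. Thus $\beta_j$ is disjoint from $\Gamma$, and hence from $\alpha_i$.

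\emph{They bind if $i=j$.} Apply Lemma~\ref{lem:saturated}(b) with $\Gamma=\alpha_i$ and with $c$ the domino $a_ib_i$. Again $q=(1,0)$, and now $\Gamma'=\alpha_i$.

\emph{They do not bind if $i\neq j$.} By (S1), the only blocks that can meet both are those at $(0,0)$ and $(1,0)$. Every other block of their union has the same contents as in one of the two, and so is unresolved. The image of the union thus consists of $a_i$ and $b_j$ alone. It is not stable, so by (S2) the union is not producible.

For each $i$, choose a bond between $\alpha_i$ and $\beta_i$. Record its cell in $\alpha_i$, its direction from that cell, and its glue. Since $\alpha_i$ lies in five blocks, there are at most $5m^2\cdot4\cdot k$ possible records. If two indices $i\neq j$ had the same record, then $\alpha_i$ would bind to $\beta_j$. Hence $n\leq20km^2$.
\end{proof}

\end{document}
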